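\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sln}{\mathfrak{sl}_N}
\newcommand{\gl}{\mathfrak{gl}_n}
\newcommand{\FT}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ach}{\mathbf{A}}
\newcommand{\Bch}{\mathbf{B}}
\newcommand{\Xch}{\mathbf{X}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\cone}{\mathrm{Cone}}
\newcommand{\KC}[1]{C_N(#1)}
\newcommand{\cs}[1]{|#1|_{\mathrm c}}
\newcommand{\Pg}{P_{n,(\gamma)}}

\title{Khovanov-Rozansky homology for arbitrary positive infinite colored braids}
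\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $\sln$ Khovanov-Rozansky complexes of every positive semi-infinite colored braid converge, and we identify the limit. It is the categorified highest weight projector if and only if the pairs of strands that cross infinitely often satisfy a connectivity condition. In general it is a finite braid followed by one of finitely many idempotents, which we classify. This removes the color-completeness hypothesis from a theorem of Willis. We also give a sharp bound on the rate of convergence, which applies to bi-infinite braids and to braids with infinitely many negative crossings.
\end{abstract}

\section{Introduction}

Rozansky \cite{Roz} showed that the Khovanov complexes of the powers of the full twist $\FT$ stabilize to the categorified Jones-Wenzl projector of Cooper and Krushkal \cite{CK}. Rose \cite{Rose} and Cautis \cite{Cau} extended this to $\mathfrak{sl}_3$ and $\sln$. In Cautis' theorem the $n$ strands carry colors $\gamma=(\gamma_1,\dots,\gamma_n)$, and the limit $\Pg$ categorifies the projection of $\bigotimes_a\bigwedge^{\gamma_a}(\mathbb{C}_q^N)$ onto its highest weight summand. For two strands, Wang \cite{Wang} has recently found explicit minimal complexes.

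Other infinite braids have the same limit. Islambouli and Willis \cite{IW} and Abel and Willis \cite{AW} proved this for every positive uni-colored braid in which each generator occurs infinitely often. For several colors, the most general result we know of is due to Willis. Call a finite braid \emph{color-pure} if its top and bottom colorings agree, and call a semi-infinite word color-pure if infinitely many of its initial segments are. Limits are taken along these segments. Such a word is \emph{color-complete} if deleting color-pure subwords can turn it into $\FT^\infty$.

\begin{theorem}[\cite{Wil} Theorem 4.17]\label{thm:old}
A positive color-complete semi-infinite braid has limiting complex $\Pg$.
\end{theorem}

When the colors are distinct, color-completeness forces all $\binom n2$ pairs of strands to cross infinitely often. Willis singles out $(\sigma_1^2\sigma_2^2)^\infty$, whose outer strands never cross, as a braid beyond the reach of his theorem, and suggests that its limit may be unrelated to $\Pg$.

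In this paper we treat all positive semi-infinite braids. The \emph{recurrence graph} of such a braid has the strands as vertices, with an edge between two strands when they cross infinitely often. Discard the strands colored $0$ or $N$. We call the graph \emph{color-connected} if
\begin{itemize}
\item the strands of any one color span a connected subgraph, and
\item whenever two colors are consecutive among those that occur, some edge joins a strand of one to a strand of the other.
\end{itemize}
The following two theorems are stated precisely in Section \ref{sec:mainresult}. They hold over any ground ring.

\begin{theorem}\label{thm:A}
Every positive color-pure semi-infinite braid has a limiting complex. This complex is equivalent to $\Pg$ if and only if the recurrence graph is color-connected.
\end{theorem}

Thus $n-1$ suitable pairs of strands are enough. Color-purity only fixes the boundary of the complexes, and every word has a color-pure tail (Remark \ref{rmk:general}). To describe the other limits, write $a\succeq b$ if the graph has a path from $a$ to $b$ along which the colors weakly decrease.

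\begin{theorem}\label{thm:B}
The limit is always the complex of an initial segment followed by an idempotent $P_G$ attached to the recurrence graph $G$. Two such idempotents are equivalent if and only if their graphs define the same relation $\succeq$.
\end{theorem}

For example, color $(\sigma_1^2\sigma_2^2)^\infty$ by $(i,j,k)$ with $0<i,j,k<N$. The limit is the highest weight projector exactly when $j$ lies weakly between $i$ and $k$. Otherwise it is an idempotent that is neither this projector nor a row of smaller ones.

Our method also measures the speed of convergence (Section \ref{sec:further}).

\begin{theorem}\label{thm:C}
Suppose a finite braid word contains $k$ disjoint positive subwords with color-connected crossing graphs. Let $t^-$ be the sum, over its negative crossings, of the smaller color at the crossing. Then its complex agrees with the projector in homological degrees below $k-t^-$, and this bound is sharp. For every positive uni-colored word, the largest such $k$ gives the true range of agreement up to constants depending only on $n$ and the color.
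\end{theorem}

A linear lower bound for positive braids with a single color, in terms of `diagonals', appears in \cite{AW}. For words with infinitely many negative crossings, and for multi-colored bi-infinite words, Theorem \ref{thm:C} gives sufficient conditions for convergence to the projector. We do not obtain a full classification in those two cases.

Here is an outline of the proof. The earlier arguments find full twists inside the braid and pull rungs through them. Our braids need not contain full twists, so instead we attach to each finite word $\beta$ a one-sided ideal $\J(\beta)$ of webs. A positive pure braid pushes its own ideal up by one homological degree. Using the action of $\gl$ given by skew Howe duality \cite{CKM}, we show that $\J(\beta)$ depends only on $\succeq$; transitivity of $\succeq$ corresponds to the identity $[e_{cb},e_{ba}]=e_{ca}$. A tail of any infinite word is a product of pure blocks with one common ideal, and convergence follows. Finally, the foam evaluation formula of Robert and Wagner \cite{RoW} tells the ideals apart.

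\begin{remark}
Several ingredients have precedents. Lemma \ref{lem:cancel} and its use for clasps come from \cite{Wil}, where they are credited to Hogancamp. Describing an idempotent by the ideal that it kills goes back to \cite{CK}; Hogancamp \cite{Hog} does this for one-sided ideals and realizes the idempotents as infinite powers of two-term complexes. The way a crossing shifts everything except extremal vectors is familiar from Chuang and Rouquier \cite{CR}. The decorations in Section \ref{sec:flows} are multiples of the idempotents of Rose and Wedrich \cite{RW}.
\end{remark}

Sections \ref{sec:homalg} and \ref{sec:foams} collect what we need about complexes and foams. Section \ref{sec:proof} proves Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:further} proves Theorem \ref{thm:C} and applies it to negative crossings and bi-infinite braids.

\section{Homological algebra background}\label{sec:homalg}

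All complexes are bounded below, over an idempotent complete additive category, with differentials of degree $1$. In this section $\J$ is a full subcategory closed under finite sums and summands.

\begin{definition}
We use the following notation.
\begin{itemize}
\item $A^j$ is the degree $j$ term of $\Ach$, and $\Ach^{\ge j}$ is the subcomplex of terms of degree at least $j$. The shift $\h$ raises degrees by one. An object is regarded as a complex in degree zero.
\item $\hom(\Ach,\Bch)$ is the group of chain maps modulo homotopy, and $\simeq$ is homotopy equivalence.
\item $\K^{\ge d}(\J)$ is the class of complexes equivalent to one with terms in $\J$ and supported in degrees $\ge d$. We define $\K^{\le d}(\J)$ likewise, and omit $\J$ when it is the whole category.
\item For $f:\Ach\to\Bch$ we put $\cone(f)=(\Ach\to\h\Bch)$, so that the cone of a degreewise split surjection is equivalent to its kernel. The \emph{homological order} of $f$ is $|f|_\h=\sup\{d:\cone(f)\in\K^{\ge d}\}$.
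\end{itemize}
\end{definition}

\subsection{Extensions and cancellation}

An \emph{extension} of finitely many complexes is a complex equivalent to one with a degreewise split filtration having them as subquotients. The subquotients may be replaced by equivalent complexes \cite[Proposition 2.10]{Wil}. Hence $\K^{\ge d}(\J)$ and $\K^{\le d}(\J)$ are closed under extensions.

\begin{lemma}[cf.\ \cite{Wil} Lemma 3.5]\label{lem:cancel}
Let $\Ach$ be supported in degrees $\ge0$, with $A^0=A'\oplus Y$ and $\hom(\Ach,Y)=0$. Then the differential is split injective on $Y$, and $\Ach\simeq(A'\to B\to A^2\to\cdots)$ where $A^1\cong B\oplus Y$.
\end{lemma}
\begin{proof}
The projection $\Ach\to Y$ is a chain map, so it equals $Hd$ for some $H:A^1\to Y$. Thus $Hd|_Y=\mathrm{id}_Y$, and Gaussian elimination splits off the contractible summand $Y\to Y$.
\end{proof}

\begin{corollary}\label{cor:cancel}
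We have $\Ach\in\K^{\ge d}$ if and only if $\hom(\Ach,\h^jY)=0$ for all objects $Y$ and all $j<d$. In particular $\K^{\ge d}$ is closed under summands. A complex in $\K^{\ge d}$ with terms in $\J$ lies in $\K^{\ge d}(\J)$. The dual statements hold for bounded complexes and $\K^{\le d}$. A complex lying in $\K^{\ge d}$ for every $d$ is contractible.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:cancel} repeatedly to the lowest term, or its dual to the highest term. In the last case this writes the complex as a sum of contractible complexes, finite in each degree.
\end{proof}

\subsection{Inverse systems and projectors}

Following \cite{Roz}, an inverse system $\Ach_0\xleftarrow{f_0}\Ach_1\xleftarrow{f_1}\cdots$ is \emph{Cauchy} if $|f_p|_\h\to\infty$. A \emph{limit} is a complex with maps to the $\Ach_p$, compatible up to homotopy, whose orders tend to infinity. A Cauchy system has a limit, unique up to equivalence (\cite{Roz}; see \cite[Section 2.1]{Wil}).

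\begin{definition}
Fix an object $I$. A complex $P$ is a \emph{$\J$-projector} if
\begin{enumerate}
\item[(P1)] $P=(I\to P^1\to P^2\to\cdots)$ with $I$ in degree zero and $P^j\in\J$ for $j\ge1$, and
\item[(P2)] $\hom(P,\h^jY)=0$ for all $Y\in\J$ and $j\in\mathbb Z$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:unique}
If $P$ is a $\J$-projector, then $\hom(P,\Xch)=0$ for every complex $\Xch$ with terms in $\J$. Any two $\J$-projectors are equivalent.
\end{lemma}
\begin{proof}
Suppose $f:P\to\Xch$ vanishes in degrees below $j$. Then $f^j$ is a chain map $P\to\h^jX^j$, so $f^j=Hd$ with $H:P^{j+1}\to X^j$. The map $f-dH-Hd$ vanishes in degrees $\le j$. Continuing upward builds a null-homotopy of $f$.

Let $P'$ be another $\J$-projector. Taking $\Xch$ to be shifts of $(P')^{\ge1}$ shows that $\hom(P,P')\to\hom(P,I)$ is bijective. So up to homotopy there is exactly one map between any two $\J$-projectors that respects the projections to $I$. Such maps are therefore equivalences.
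\end{proof}

\begin{lemma}\label{lem:limit}
Suppose $\Ach_0=I$ and $\cone(f_p)\in\K^{\ge d_p}(\J)$, where $1\le d_0\le d_1\le\cdots$ and $d_p\to\infty$. Then the system has a limit $P$ satisfying (P1). For each $p$, $P$ is an extension of $\Ach_p$ and a complex in $\K^{\ge d_p}$.
\end{lemma}
\begin{proof}
Choose $\Xch_p\simeq\cone(f_p)$ with terms in $\J$ and in degrees $\ge d_p$. Inductively replace $\Ach_{p+1}$ by an equivalent complex with subcomplex $\Xch_p$ and degreewise split quotient map $f_p$ onto $\Ach_p$. The resulting complexes stabilize in each degree to a complex $P$ with underlying graded object $I\oplus\Xch_0\oplus\Xch_1\oplus\cdots$. The kernel of $P\to\Ach_p$ is supported in degrees $\ge d_p$.
\end{proof}

\section{Colored $\sln$ foam background}\label{sec:foams}

\subsection{Ladders, foams and crossings}

Fix $n,N\ge2$ and a nonzero commutative ring $\Bbbk$. A \emph{coloring} is an element $\gamma\in\{0,\dots,N\}^n$, and its \emph{color size} is $\cs\gamma=\sum_{a<b}\min(\gamma_a,\gamma_b)$. Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\mathbb Z^n$.

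A \emph{ladder} is a web made of $n$ uprights joined by rungs. We read diagrams downward, so $XY$ is $X$ placed above $Y$. The identity ladder is $I_\gamma$, or simply $I$. We write $E_i^{(s)}$ and $F_i^{(s)}$ for the two rungs with label $s$ between uprights $i$ and $i+1$. The top coloring of $E_i^{(s)}$ is its bottom coloring plus $s(\epsilon_i-\epsilon_{i+1})$, and $F_i^{(s)}$ has the opposite effect. A ladder with a label outside $\{0,\dots,N\}$ is zero.

Let $\W_\gamma$ be the category of summands of finite sums of $q$-shifted ladders with top coloring $\gamma$ and any bottom coloring. Its morphisms are foams of degree zero. We use the integral model of Robert and Wagner \cite{RoW}, with the equivariant parameters set to zero and scalars extended to $\Bbbk$. It satisfies the relations of Queffelec and Rose \cite{QR}; see also \cite{ETW}. From now on $q$-shifts are suppressed. We need the following standard facts.

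\begin{enumerate}
\item[(F1)] The foams of all degrees between two ladders form a finitely generated $\Bbbk$-module, and the degree zero endomorphisms of $I_\gamma$ are the scalars \cite{RoW}.

\item[(F2)] The rungs satisfy the defining relations of the divided powers in quantum $\gl$, up to isomorphism \cite{CKM,QR}. In particular $E_i^{(s)}$ and $F_i^{(s)}$ are summands of $E_i^s$ and $F_i^s$. For top coloring $\gamma$ with $\lambda=\gamma_i-\gamma_{i+1}\ge0$, we have $E_i^{(\lambda+s)}F_i^{(s)}\cong F_i^{(s)}E_i^{(\lambda+s)}$ and
\begin{equation}\label{eq:square}
E_i^{(\lambda)}F_i^{(\lambda)}\cong I_\gamma\oplus\bigoplus_{p=1}^{\lambda}\big(F_i^{(p)}E_i^{(p)}\big)^{\oplus\binom\lambda p}.
\end{equation}

\item[(F3)] With the same top coloring, and $m=\min(\gamma_i,\gamma_{i+1})$, the crossing $\sigma_i$ has complex
\[
T_i=\big(E_i^{(\lambda)}\to F_iE_i^{(\lambda+1)}\to\cdots\to F_i^{(m)}E_i^{(\lambda+m)}\big)
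\]
in degrees $0,\dots,m$. The complex $T_i^{-1}$ of $\sigma_i^{-1}$ has the same terms in degrees $0,-1,\dots,-m$. For $\gamma_i\le\gamma_{i+1}$, exchange $E$ and $F$ and use $|\lambda|$, here and in (F2). The product $\KC\beta$ of these complexes along a word $\beta$ depends, up to equivalence, only on the colored braid \cite{QR}.

\item[(F4)] If two positive diagrams $D_1,D_2$ made of crossings and rungs differ by braid moves and by sliding or twisting rungs through crossings, then $\KC{D_1}\simeq\h^{t(D_1)-t(D_2)}\KC{D_2}$. Here $t(D)$ is the sum over the crossings of $D$ of the smaller color \cite[Proposition 2.19]{AW}.
\end{enumerate}

Our positive crossing is normalized as in \cite{Wil}. Our negative crossing is shifted so that Reidemeister II moves cause no shift.

We will often expand a product along its second factor. If $\Bch$ is supported in degrees $\ge e$ and $\Ach B^j\in\K^{\ge d}$ for all $j$, then $\Ach\Bch\in\K^{\ge d+e}$. Indeed, $\Ach\Bch$ is an extension of finitely many $\h^j\Ach B^j$ and a tail supported in degrees $\ge d+e$. The dual statement holds for bounded complexes.

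\subsection{Some complexes on two strands}

Let $S_i$ denote the degree zero term of $T_i^{\pm1}$. It is a single rung that swaps the two colors, and it is $I$ if they are equal.

\begin{definition}
A rung with label $s\ge1$ and top coloring $\gamma$ is \emph{spreading} if it is $F_i^{(s)}$ with $\gamma_i\ge\gamma_{i+1}$, or $E_i^{(s)}$ with $\gamma_i\le\gamma_{i+1}$.
\end{definition}

Read downward, a spreading rung moves its two colors further apart. It strictly lowers the color size, because the smaller of the two colors drops and $x\mapsto\min(x,c)$ is concave for each other color $c$. For $s\ge1$, the term of $T_i^{\pm1}$ in degree $\pm s$ begins with a spreading rung of label $s$.

\begin{lemma}\label{lem:two}
Let $R$ be a spreading rung of label $s$ between uprights $i$ and $i+1$. Then $T_iR\in\K^{\ge s}$ and $T_i^{-1}R\in\K^{\le-s}$. Moreover, $T_i^{-1}S_i$ is an extension of $I$ and a complex in $\K^{\le-1}$.
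\end{lemma}
\begin{proof}
Let $R'$ be the left-right mirror image of $R$, which is also spreading. By (F4) we have $T_iR\simeq\h^sR'T_i$ and $T_iR'\simeq\h^sRT_i$. The second equivalence gives
\begin{equation}\label{eq:twist}
T_i^{-1}R\simeq\h^{-s}R'T_i^{-1}.
\end{equation}
This proves the first two claims. It follows that $T_i^{-1}T_i^{\ge1}\in\K^{\le0}$. Now $S_i$ is an extension of $T_i$ and $\h^{-1}T_i^{\ge1}$, and multiplying by $T_i^{-1}$ gives the last claim.
\end{proof}

\subsection{Flows}\label{sec:flows}

A \emph{flow} on a ladder assigns to each edge of label $m$ an $m$-element subset of $\{1,\dots,N\}$, so that at each vertex the set on the thick edge is the disjoint union of the other two. Its \emph{top state} is the list $U=(U_1,\dots,U_n)$ of sets at the top endpoints.

We recall the equivariant theory of \cite{RoW}, with scalars extended to $\mathbb Z[z_1,\dots,z_N]$. A coloring of a closed foam assigns subsets to facets by the same rule. The evaluation of the foam is an integer polynomial, given by a sum over colorings. Each summand is the product of a sign, integer powers of the differences $z_i-z_j$, and the decorations evaluated at the variables indexed by the subsets on their facets. A combination of foams is zero when all its closures evaluate to zero. The resulting morphism spaces are graded free modules of finite rank.

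\begin{lemma}\label{lem:flow}
Suppose a ladder $W$ is a summand of a sum of ladders $W_j$ in $\W_\gamma$. If $W$ has a flow with top state $U$, then so does some $W_j$.
\end{lemma}
\begin{proof}
We may replace $\Bbbk$ by a residue field. Lift the inclusion and projection of $W$ to degree zero foams over $A=\Bbbk[z_1,\dots,z_N]$. Their composite is $\mathrm{id}_W+u$, where $u$ has degree zero and coefficients in the ideal $(z_1,\dots,z_N)$. The endomorphisms of $W$ have degrees bounded below, so $u$ is nilpotent. Hence $W$ is still a summand of $\bigoplus W_j$ over $A$.

For an $m$-element subset $Z$, consider the decoration
\[
p_Z(x_1,\dots,x_m)=\prod_{l=1}^m\prod_{j\notin Z}(x_l-z_j).
\]
It vanishes on every $m$-element subset other than $Z$. Let $p_U$ be the endomorphism of a ladder that puts $p_{U_a}$ on the facet meeting the $a$th top endpoint, for every $a$. It commutes with all foams. If no $W_j$ has a flow with top state $U$, the evaluation formula shows that $p_U=0$ on each $W_j$. Then $p_U=0$ on $W$.

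On the other hand, take a flow on $W$ with top state $U$. Close up $p_U$ by gluing $W\times[0,1]$ to its mirror image. The facets of this closed foam correspond to the edges of $W$. Add to each facet the decoration $p_Z$, where $Z$ is the value of the flow on that edge. Exactly one coloring now contributes, so the evaluation is $\pm\prod_{i<j}(z_i-z_j)^{n_{ij}}$. This is nonzero in $A$, a contradiction.
\end{proof}

\section{Proving Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proof}

We first attach an ideal to each finite word and determine when two such ideals agree (Sections \ref{sec:ideals} and \ref{sec:compare}). We then show that a positive pure braid shifts its own ideal (Section \ref{sec:shift}), and pass to the limit (Sections \ref{sec:idem} and \ref{sec:mainresult}).

\subsection{The ideal of a braid word}\label{sec:ideals}

An \emph{ideal} of $\W_\gamma$ is a full subcategory closed under isomorphisms, $q$-shifts, finite sums, summands, and attaching ladders at the bottom. Let $\I_\gamma$ be the ideal generated by the ladders whose bottom coloring has color size less than $\cs\gamma$. If $X$ runs from $\gamma$ to a permutation $\gamma'$ of $\gamma$, then $X\I_{\gamma'}\subset\I_\gamma$. We often drop the subscript.

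\begin{definition}
Let $\beta=\sigma_{i_1}^{\pm1}\cdots\sigma_{i_m}^{\pm1}$ have top coloring $\gamma$. Put $S(\beta)=S_{i_1}\cdots S_{i_m}$. The ideal $\J(\beta)$ is generated by the ladders
\begin{equation}\label{eq:gens}
S_{i_1}\cdots S_{i_{t-1}}R\qquad(1\le t\le m),
\end{equation}
where $R$ is a spreading rung of label $1$ between uprights $i_t$ and $i_t+1$.
\end{definition}

The signs of the crossings play no role here. Clearly $\J(\beta)\subset\I$, and
\begin{equation}\label{eq:concat}
\J(\alpha\beta)\text{ is generated by }\J(\alpha)\text{ and }S(\alpha)\J(\beta).
\end{equation}

\begin{lemma}\label{lem:terms}
Apart from one copy of $S(\alpha)$ in degree zero, every ladder in $\KC\alpha$ lies in $\J(\alpha)$. If $Y\in\J(\beta)$, then all terms of $\KC\alpha Y$ lie in $\J(\alpha\beta)$.
\end{lemma}
\begin{proof}
A ladder in $\KC\alpha$ is a product of one term from each crossing. The first factor of nonzero degree, if there is one, begins with a spreading rung. With (F2) this gives the first claim, and the second follows from \eqref{eq:concat}.
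\end{proof}

\begin{definition}
Number the strands of a word $\beta$ by their top endpoints. The \emph{crossing graph} $G(\beta)$ joins two strands if they cross at least once. A strand $a$ is \emph{essential} if $0<\gamma_a<N$. For a graph $G$ and essential $a,b$, write $a\succeq_G b$ if $G$ has a path from $a$ to $b$, possibly of length zero, along which the colors weakly decrease.
\end{definition}

Thus $G$ is color-connected exactly when $a\succeq_Gb$ for all essential $a,b$ with $\gamma_a\ge\gamma_b$. We call a finite word color-connected if its crossing graph is.

\begin{theorem}\label{thm:ideals}
Let $\alpha$ and $\beta$ be words with top coloring $\gamma$.
\begin{enumerate}
\item[(a)] $\J(\alpha)\subset\J(\beta)$ if and only if $a\succeq_{G(\alpha)}b$ implies $a\succeq_{G(\beta)}b$.
\item[(b)] $\J(\beta)=\I_\gamma$ if and only if $\beta$ is color-connected.
\item[(c)] $I_\gamma\notin\I_\gamma$.
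\end{enumerate}
\end{theorem}

\subsection{Comparing ideals}\label{sec:compare}

Let $V_\gamma$ be the split Grothendieck group of $\W_\gamma$, with rational coefficients and $q=1$. By (F2), attaching rungs at the top makes $V=\bigoplus_\gamma V_\gamma$ a $\gl$-module with weight spaces $V_\gamma$. The rungs $E_i,F_i$ act as the matrix units $e_{i,i+1},e_{i+1,i}$, and thicker rungs act as their divided powers. There are finitely many weights, so $V$ is locally finite. The operator
\[
w_i=\exp(e_{i,i+1})\exp(-e_{i+1,i})\exp(e_{i,i+1})
\]
maps $V_\gamma$ isomorphically to $V_{s_i\gamma}$, where $s_i$ is the simple transposition. It conjugates $e_{ab}$ to $\pm e_{s_i(a),s_i(b)}$.

\begin{lemma}\label{lem:saturate}
Let $\J$ be an ideal. If $[X]\in V_\gamma$ is a linear combination of classes of objects of $\J$, then $X\in\J$.
\end{lemma}
\begin{proof}
Let $Q(Y)$ be the module of foams $X\to Y$ of all degrees, modulo sums of those that factor through $\J$. It is finitely generated by (F1). For a maximal ideal $\mathfrak m\subset\Bbbk$, the function $Y\mapsto\dim_{\Bbbk/\mathfrak m}Q(Y)/\mathfrak mQ(Y)$ is additive and ignores $q$-shifts. It therefore defines a linear functional on $V_\gamma$. This functional vanishes on $\J$, hence on $[X]$. As $\mathfrak m$ was arbitrary, Nakayama's lemma gives $Q(X)=0$. So $\mathrm{id}_X$ factors through an object of $\J$, and $X\in\J$.
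\end{proof}

For $a\ne b$ put $L_{ab}=V_\gamma\cap e_{ba}V=e_{ba}V_{\gamma+\epsilon_a-\epsilon_b}$. For a graph $G$, let $L_\gamma(G)$ be the sum of the $L_{ab}$ over all ordered pairs such that $\{a,b\}$ is an edge and $\gamma_a\ge\gamma_b$.

If $\gamma_a\ge\gamma_b$ and one of the two strands is not essential, then $\gamma_a=N$ or $\gamma_b=0$, so $L_{ab}=0$. For distinct $a,b,c$, the identity $e_{ca}=e_{cb}e_{ba}-e_{ba}e_{cb}$ gives $L_{ac}\subset L_{ab}+L_{bc}$. Therefore
\begin{equation}\label{eq:closure}
L_\gamma(G)=\sum_{a\succeq_Gb,\ a\ne b}L_{ab}.
\end{equation}

\begin{lemma}\label{lem:span}
The classes $[WX]$, with $W$ a generator \eqref{eq:gens} of $\J(\beta)$ and $X$ arbitrary, span $L_\gamma(G(\beta))$.
\end{lemma}
\begin{proof}
Call their span $M(\beta)$. The claim is clear for words of length at most one. For $\beta=\sigma_i^{\pm1}\beta'$ we have $M(\beta)=M(\sigma_i)+S_iM(\beta')$.

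We claim that the maps $S_i,w_i:V_{s_i\gamma}\to V_\gamma$ agree modulo $M(\sigma_i)$, up to an overall sign. Suppose $\lambda=\gamma_i-\gamma_{i+1}\ge0$; the other case is symmetric. Decompose $\bigoplus_kV_{\gamma+k(\epsilon_i-\epsilon_{i+1})}$ into irreducibles for the $i$th copy of $\mathfrak{sl}_2$. In an irreducible of highest weight $\lambda$, the operators $w_i$ and $S_i=e_{i,i+1}^\lambda/\lambda!$ agree on the lowest weight vector. In an irreducible of larger highest weight, the whole $\lambda$ weight space is in the image of $e_{i+1,i}$, hence in $M(\sigma_i)$. This proves the claim.

By induction on length,
\[
M(\beta)=M(\sigma_i)+w_iL_{s_i\gamma}(G(\beta'))=L_\gamma(G(\sigma_i))+L_\gamma(s_iG(\beta')).
\]
Since $G(\beta)=G(\sigma_i)\cup s_iG(\beta')$, this is $L_\gamma(G(\beta))$.
\end{proof}

\begin{lemma}\label{lem:pbw}
Let $X$ be a ladder from $\gamma$ to $\delta$ with $\cs\delta<\cs\gamma$. If $G$ is color-connected, then $[X]\in L_\gamma(G)$.
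\end{lemma}
\begin{proof}
List the strands as $a_1,\dots,a_n$ with $\gamma_{a_1}\ge\dots\ge\gamma_{a_n}$, and put $\phi(\mu)=\sum_j(j-1)\mu_{a_j}$. Let $\delta^+$ be the permutation of $\delta$ that weakly decreases in the same order. Then
\[
\phi(\delta^+)=\cs\delta<\cs\gamma=\phi(\gamma).
\]
The class $[X]$ lies in the submodule generated by $[I_\delta]$. Applying a product of the $w_i$ shows that this submodule is also generated by a vector $v\in V_{\delta^+}$. So $[X]=uv$ for some $u\in U(\gl)$ of weight $\gamma-\delta^+$.

The only matrix units that increase $\phi$ are the $e_{a_ka_j}$ with $j<k$. Expand $u$ in a Poincar\'e-Birkhoff-Witt basis with these factors on the left. Every monomial must contain one of them, so $[X]\in\sum_{j<k}L_{a_ja_k}$. By \eqref{eq:closure} this sum is contained in $L_\gamma(G)$.
\end{proof}

Say that a top state $U$ is \emph{nested along} $G$ if, for every edge $\{a,b\}$, one of $U_a,U_b$ contains the other. In that case $a\succeq_Gb$ implies $U_a\supset U_b$.

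\begin{lemma}\label{lem:nested}
Some ladder in $\J(\beta)$ has a flow with top state $U$ if and only if $U$ is not nested along $G(\beta)$.
\end{lemma}
\begin{proof}
Consider two sets on adjacent uprights. A flow through a spreading rung of label $1$ moves an element from the smaller set to the larger (in the given direction, if the sizes are equal). This is possible exactly when the sets are not nested. If they are nested, then $S_i$ has a unique flow below them, and it swaps the two sets.

Hence, as long as each crossing joins nested sets, the unique flow on $S_{i_1}\cdots S_{i_{t-1}}$ carries each $U_a$ along strand $a$. If $U$ is not nested along $G(\beta)$, the first crossing where nesting fails gives a generator \eqref{eq:gens} with a flow. If $U$ is nested along $G(\beta)$, no ladder beginning with a generator has a flow with top state $U$. By Lemma \ref{lem:flow}, no ladder in $\J(\beta)$ has one.
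\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideals}]
If $\succeq_{G(\alpha)}$ is contained in $\succeq_{G(\beta)}$, then $L_\gamma(G(\alpha))\subset L_\gamma(G(\beta))$ by \eqref{eq:closure}. Lemmas \ref{lem:span} and \ref{lem:saturate} then put every generator of $\J(\alpha)$ in $\J(\beta)$.

Conversely, suppose $a\succeq_{G(\alpha)}b$ but $a\not\succeq_{G(\beta)}b$. Let $D=\{x:x\succeq_{G(\beta)}b\}$, and define
\[
U_x=\begin{cases}\{1,\dots,\gamma_x-1\}\cup\{N\}&x\in D,\\ \{1,\dots,\gamma_x\}&x\notin D.\end{cases}
\]
Two of these sets are nested if both strands are in $D$, if neither is, or if one is not essential. If an edge of $G(\beta)$ joins $x\in D$ to an essential $y\notin D$, then $\gamma_y<\gamma_x$, so $U_y\subset U_x$. Thus $U$ is nested along $G(\beta)$. It is not nested along $G(\alpha)$, because $N\in U_b\setminus U_a$. Lemma \ref{lem:nested} gives $\J(\alpha)\not\subset\J(\beta)$, proving (a).

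Lemmas \ref{lem:saturate}, \ref{lem:span} and \ref{lem:pbw} show that $\J(\beta)=\I_\gamma$ when $\beta$ is color-connected. In particular $\J(\FT)=\I_\gamma$, and the converse in (b) follows from (a) with $\alpha=\FT$. For (c), apply Lemma \ref{lem:nested} to $\FT$ and the state $U_x=\{1,\dots,\gamma_x\}$, which is a flow on $I_\gamma$.
\end{proof}

We may now write $\J_G$ for the ideal of any word with crossing graph $G$.

\subsection{The complex of a positive braid}\label{sec:shift}

\begin{proposition}\label{prop:orth}
If $\beta$ is positive and $Y\in\J(\beta)$, then $\KC{\beta^{-1}}Y\in\K^{\le-1}$. Consequently $\hom(\KC\beta X,Y)=0$ for every object $X$.
\end{proposition}
\begin{proof}
By Corollary \ref{cor:cancel}, the objects $Y$ with $\KC{\beta^{-1}}Y\in\K^{\le-1}$ form an ideal, so it suffices to check generators. We use induction on length; the empty word has the zero ideal.

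Write $\beta=\sigma_i\beta'$. Then $\KC{\beta^{-1}}=\KC{\beta'^{-1}}T_i^{-1}$, and the first factor is supported in degrees $\le0$. If $Y$ is a spreading rung between uprights $i$ and $i+1$, Lemma \ref{lem:two} applies directly. If $Y=S_iY'$ with $Y'\in\J(\beta')$, the same lemma shows that $\KC{\beta^{-1}}Y$ is an extension of $\KC{\beta'^{-1}}Y'$ and a complex in $\K^{\le-1}$. This completes the induction.

Finally, $\hom(\KC\beta X,Y)\cong\hom(X,\KC{\beta^{-1}}Y)=0$.
\end{proof}

\begin{corollary}\label{cor:shift}
\begin{enumerate}
\item[(a)] If $\beta$ is positive and color-connected, then $\KC\beta Y\in\K^{\ge1}$ for all $Y\in\I$.
\item[(b)] Let $\beta$ be a product of $k$ positive pure words, each with crossing graph $G$. For all $Y\in\J_G$,
\[
\KC\beta Y\in\K^{\ge k}(\J_G)\qquad\text{and}\qquad\KC{\beta^{-1}}Y\in\K^{\le-k}(\J_G).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
In (a), the degree zero term $S(\beta)Y$ lies in $\I=\J(\beta)$. It cancels by Proposition \ref{prop:orth} and Lemma \ref{lem:cancel}.

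For (b) it suffices to treat $k=1$ and iterate. Since $\beta$ is pure, the words $\beta\beta$ and $\beta^{-1}\beta$ both have crossing graph $G$. By Lemma \ref{lem:terms}, the complexes $\KC{\beta^{\pm1}}Y$ have terms in $\J_G=\J(\beta)$. The degree zero term of $\KC\beta Y$ cancels as before. The other claim follows from Proposition \ref{prop:orth} and Corollary \ref{cor:cancel}.
\end{proof}

The next statement refines \cite[Proposition 4.3]{Wil}, which has $\I$ in place of $\J(\beta)$. The simplification procedure is the same.

\begin{proposition}\label{prop:pure}
If $\beta$ is positive and color-pure, then $\KC\beta\simeq(I\to X^1\to X^2\to\cdots)$, a bounded complex with all $X^j\in\J(\beta)$.
\end{proposition}
\begin{proof}
For a uni-colored crossing this is (F3). For a clasp $\sigma_i^2$, equation \eqref{eq:square} writes the degree zero term as $I\oplus Y$ with $Y\in\J(\sigma_i^2)$. Proposition \ref{prop:orth} and Lemma \ref{lem:cancel} cancel $Y$, and Lemma \ref{lem:terms} covers the other terms.

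A color-pure word without uni-colored crossings is pure. If it is nonempty, positive braid moves produce a clasp in it \cite[Lemma 4.2]{Wil}. These moves preserve the crossing graph, hence $\J(\beta)$. So we may assume $\beta=\alpha\tau\alpha'$, where $\tau$ is a uni-colored crossing or a clasp.

Let $\Xch$ be the positive degree part of the simplified complex of $\tau$. Then $\KC\beta$ is equivalent to a complex with quotient $\KC{\alpha\alpha'}$ and subcomplex $\KC\alpha\Xch\KC{\alpha'}$. The subcomplex lies in positive degrees and has terms in $\J(\alpha\tau)\subset\J(\beta)$. Since $I$ is a summand of $S(\tau)$, \eqref{eq:concat} gives $\J(\alpha\alpha')\subset\J(\beta)$. Induction on length, applied to $\alpha\alpha'$, finishes the proof.
\end{proof}

\subsection{The idempotent of a graph}\label{sec:idem}

For a semi-infinite word $\B$, let $\B_\ell$ be its first $\ell$ letters, and let $\B^r_\ell$ be the letters $r+1$ through $\ell$, allowing $\ell=\infty$. Suppose $\B$ is positive and color-pure. Its \emph{purity sequence} $0=m_0<m_1<\cdots$ lists the lengths of its color-pure initial segments. Apply Proposition \ref{prop:pure} to $\B^{m_p}_{m_{p+1}}$ and project to $I$. This gives maps
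\[
f_p:\KC{\B_{m_{p+1}}}\to\KC{\B_{m_p}},
\]
which form the inverse system of \cite[Proposition 4.7]{Wil}. We denote its limit, when it exists, by $\KC\B$. Our results hold for any choices made in the simplification.

\begin{proposition}\label{prop:blocks}
Let $\B=\beta_1\beta_2\cdots$, where the $\beta_k$ are nonempty positive pure words with the same crossing graph $G$. Then the inverse system is Cauchy. Its limit $P$ is a $\J_G$-projector, and $PY\simeq0$ for all $Y\in\J_G$.
\end{proposition}
\begin{proof}
Let $r_k$ be the length of $\beta_1\cdots\beta_k$. These numbers belong to the purity sequence. If $r_k\le m_p<m_{p+1}\le r_{k+1}$, then
\[
\cone(f_p)\simeq\KC{\B_{r_k}}\,\KC{\B^{r_k}_{m_p}}\,\Xch,
\]
where $\Xch$ lies in positive degrees and has terms in $\J(\B^{m_p}_{m_{p+1}})$. By Lemma \ref{lem:terms}, the product of the last two factors has terms in $\J(\B^{r_k}_{m_{p+1}})\subset\J(\beta_{k+1})=\J_G$. Corollary \ref{cor:shift}(b) gives $\cone(f_p)\in\K^{\ge k+1}(\J_G)$.

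So the system is Cauchy. By Lemma \ref{lem:limit}, its limit $P$ satisfies (P1), and for each $k$ it is an extension of $\KC{\B_{r_k}}$ and a complex $\Ach\in\K^{\ge k+1}$. Let $Y\in\J_G$ and $k>j$. Then $\hom(\Ach,\h^jY)=0$ for degree reasons, and Corollary \ref{cor:shift}(b) gives
\[
\hom(\KC{\B_{r_k}},\h^jY)\cong\hom(I,\h^j\KC{\B_{r_k}^{-1}}Y)=0.
\]
This proves (P2). The same extension shows that $PY\in\K^{\ge k}$ for every $k$, so $PY\simeq0$.
\end{proof}

Every crossing graph $G$ is the graph of a positive pure word: make the crossings positive and append the reversed word. Hence a $\J_G$-projector exists (it is $I$ if $G$ has no edges), and by Lemma \ref{lem:unique} it is unique. We call it $P_G$. Taking $\B=\FT^\infty$ shows that the $\I_\gamma$-projector is the complex $\Pg$ of \cite[Theorem 4.13]{Wil}, which over $\mathbb C$ is Cautis' projector.

\begin{lemma}\label{lem:absorb}
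For every color-pure braid $\beta$, positive or not, $\KC\beta\Pg\simeq\Pg$.
\end{lemma}
\begin{proof}
Suppose first that $\beta$ is positive, and simplify $\KC\beta$ by Proposition \ref{prop:pure}. The product satisfies (P1) for $\I$. It satisfies (P2) by Lemma \ref{lem:unique}, because $\KC{\beta^{-1}}Y$ has terms in $\I$ when $Y\in\I$. Uniqueness gives the claim. In general, write $\beta=\FT^{-m}\beta'$ with $\beta'$ positive.
\end{proof}

\subsection{The main result}\label{sec:mainresult}

\begin{theorem}\label{thm:idem}
Fix $\gamma$, and let $G$ and $H$ be crossing graphs. For $Y\in\W_\gamma$, we have $P_GY\simeq0$ if and only if $Y\in\J_G$. Moreover $P_GP_G\simeq P_G$, and $P_G\simeq P_H$ if and only if the relations $\succeq_G$ and $\succeq_H$ coincide.
\end{theorem}
\begin{proof}
Proposition \ref{prop:blocks} shows that $P_G$ kills $\J_G$. Conversely, if $P_GY=(Y\to P_G^1Y\to\cdots)$ is contractible, then $Y$ is a summand of $P_G^1Y\in\J_G$. Expanding along the second factor shows that $P_GP_G^{\ge1}\simeq0$, so $P_GP_G\simeq P_G$. Since $P_G$ and $\J_G$ determine each other, the last claim is Theorem \ref{thm:ideals}(a).
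\end{proof}

\begin{theorem}\label{thm:main}
Let $\B$ be any positive semi-infinite word that is color-pure with respect to $\gamma\in\{0,\dots,N\}^n$. Its inverse system is Cauchy. For every sufficiently large $r$ in its purity sequence,
\[
\KC\B\simeq\KC{\B_r}\,P_G,
\]
where $G$ is the recurrence graph with the strands numbered by their positions at the bottom of $\B_r$. If $G$ is color-connected, then $\KC\B\simeq\Pg$. Otherwise $\KC\B$ is not equivalent to any shift of $\Pg$.
\end{theorem}
\begin{proof}
Take $r$ so large that every pair of strands crossing in $\B^r_\infty$ crosses infinitely often, and the permutation of $\B_r$ equals that of $\B_\ell$ for infinitely many $\ell$. Cut $\B^r_\infty$ at a sparse enough sequence of such $\ell$. This writes it as $\beta_1\beta_2\cdots$ with each $\beta_k$ pure and $G(\beta_k)=G$. Proposition \ref{prop:blocks} applies to this tail. Multiplying its system by $\KC{\B_r}$ does not decrease homological orders, which proves the first two claims.

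If $G$ is color-connected, then $\J_G=\I$, so $P_G\simeq\Pg$, and Lemma \ref{lem:absorb} removes $\B_r$. Otherwise Theorem \ref{thm:ideals}(b) gives some $Y\in\I$ outside $\J_G$. Then $\Pg Y\simeq0$, while $P_GY\not\simeq0$. Since $\KC{\B_r}$ is invertible, $\KC\B Y\not\simeq0$.
\end{proof}

\begin{remark}\label{rmk:general}
The formula shows that finitely many braid moves do not change the limit. It also covers words that are not color-pure, and words with finitely many negative crossings. Choose any bottom coloring $\gamma'$ that occurs infinitely often, apply the theorem to a positive tail starting at $\gamma'$, and multiply by the complex of the initial segment.
\end{remark}

\begin{remark}
A graph on $\{1,\dots,n\}$ is a crossing graph exactly when its non-adjacent pairs $a<b$ form a partial order; compare \cite{GRU}. Indeed, `staying to the left of' is transitive. Conversely, one can visit all linear extensions of a partial order by swapping adjacent incomparable elements, and this crosses exactly the incomparable pairs. Together with Theorem \ref{thm:idem}, this lists all the idempotents $P_G$.
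\end{remark}

\section{Rates of convergence and further results}\label{sec:further}

Let $\beta$ be any word, colored from $\gamma$ to $\gamma'$. By Lemma \ref{lem:absorb}, the complex $P^\gamma_{\gamma'}=\KC\beta P_{n,(\gamma')}$ depends only on the two colorings, and $P^\gamma_\gamma\simeq\Pg$. Projecting the second factor to $I$ gives a map $\Phi_\beta:P^\gamma_{\gamma'}\to\KC\beta$. Define an invariant of colored braids by
\[
\nu(\beta)=\sup\{d:\KC\beta Y\in\K^{\ge d}\text{ for all }Y\in\I_{\gamma'}\}.
\]
By Corollary \ref{cor:cancel}, it is enough to test ladders $Y$ generating $\I_{\gamma'}$.

\begin{lemma}\label{lem:nu}
We have $|\Phi_\beta|_\h=\nu(\beta)+1$, and no map $P^\gamma_{\gamma'}\to\KC\beta$ has larger order. Also $\nu(\alpha\beta)\ge\nu(\alpha)+\nu(\beta)$.
\end{lemma}
\begin{proof}
The cone of $\Phi_\beta$ is equivalent to $\KC\beta P_{n,(\gamma')}^{\ge1}$, so $|\Phi_\beta|_\h\ge\nu(\beta)+1$. For any map $f:P^\gamma_{\gamma'}\to\KC\beta$ and any $Y\in\I$ we have $\cone(f)Y\simeq\h\KC\beta Y$, so $|f|_\h\le\nu(\beta)+1$. For the last claim, $\KC\beta Y$ has terms in $\I$, so it lies in $\K^{\ge d}(\I)$ for $d\le\nu(\beta)$. Now multiply by $\KC\alpha$.
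\end{proof}

A sequence of words $\beta_\ell$ colored from $\gamma$ to $\gamma'$ \emph{converges to the projector} if there are maps $P^\gamma_{\gamma'}\to\KC{\beta_\ell}$ whose orders tend to infinity. By the lemma, this means $\nu(\beta_\ell)\to\infty$. The definition needs no system maps, so it allows negative crossings.

\subsection{Negative crossings}

Let $k(\beta)$ be the largest number of disjoint, positive, color-connected subwords of $\beta$, each made of one or more consecutive letters. Let $t^-(\beta)$ be the sum over the negative crossings of the smaller color.

\begin{theorem}\label{thm:rate}
Every word satisfies $\nu(\beta)\ge k(\beta)-t^-(\beta)$. If $\beta$ is not color-connected, then $\nu(\beta)\le0$.
\end{theorem}
\begin{proof}
A positive color-connected word has $\nu\ge1$ by Corollary \ref{cor:shift}(a). A single letter $\tau$ has $\nu(\tau)\ge-t^-(\tau)$ by (F3). Lemma \ref{lem:nu} gives the first claim.

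If $\beta$ is not color-connected, then $\J(\beta\FT)=\I\ne\J(\beta)$. By \eqref{eq:concat} there is $Y\in\I$ with $S(\beta)Y\notin\J(\beta)$. Work modulo maps that factor through $\J(\beta)$. By Lemma \ref{lem:terms}, $\KC\beta Y$ becomes a single nonzero object in degree zero. So it is not in $\K^{\ge1}$.
\end{proof}

\begin{corollary}
Let $\B$ be a color-pure semi-infinite word with crossings of either sign. If $k(\B_\ell)-t^-(\B_\ell)\to\infty$, then its color-pure initial segments converge to the projector. If its recurrence graph is not color-connected, they do not.
\end{corollary}
\begin{proof}
The first claim is immediate. For the second, fix a large $r$. Then $0\ge\nu(\B^r_\ell)\ge\nu(\B_r^{-1})+\nu(\B_\ell)$ for all $\ell\ge r$, so $\nu(\B_\ell)$ is bounded above.
\end{proof}

In particular, a positive proportion of the crossings may be negative. The next result shows that neither coefficient in $k-t^-$ can be improved. Let $\Delta$ be a positive word for the half twist.

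\begin{proposition}
Let $N>n$, $\gamma=(1,2,\dots,n)$ and $\beta=\Delta^{2m}\sigma_1^{-2t}$ with $m,t\ge0$. Then $\nu(\beta)=2m-2t=k(\beta)-t^-(\beta)$.
\end{proposition}
\begin{proof}
Each $\Delta$ is color-connected and $t^-(\beta)=2t$, so it suffices to prove $\nu(\beta)\le2m-2t$. Let $R=E_1$ be the spreading rung from $\gamma$ to $\delta=\gamma-\epsilon_1+\epsilon_2$. Then $\delta$ begins with $(0,3)$, and $\cs\gamma-\cs\delta=1$.

Pull $R$ up through $\sigma_1^{-2t}$ using \eqref{eq:twist}. These crossings now involve the color $0$, and their product is $I_\delta$. Next pull $R$ through $\FT^m$, as in the proof of \cite[Theorem 4.13]{Wil}. Each pair of strands crosses twice in $\FT$, so by (F4) the shift is $2m(\cs\gamma-\cs\delta)$. Thus
\[
\KC\beta R\simeq\h^{2m-2t}R\,\KC{\FT^m}.
\]
Suppose $R\,\KC{\FT^m}\in\K^{\ge1}$. By Proposition \ref{prop:pure} and Lemma \ref{lem:cancel}, $R$ is a summand of $RX$ for some $X\in\I_\delta$. But $I_\delta$ is a summand of $F_1R$ by (F2), hence of $F_1RX\in\I_\delta$. This contradicts Theorem \ref{thm:ideals}(c).
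\end{proof}

\subsection{Uni-colored braids}

Here we take $\gamma=(c,\dots,c)$ with $0<c<N$, and show that the bound is of the right size for every positive word. The transpositions given by the edges of $G(\beta)$ generate the same group as the simple transpositions occurring in $\beta$. So $\beta$ is color-connected exactly when it uses every generator.

The use of words without $\sigma_1$ below is borrowed from the theory of the Dehornoy order; compare \cite{MN}, and \cite{BG} in the setting of Khovanov homology.

\begin{lemma}\label{lem:sigma}
If a word $\eta$ contains no positive letter $\sigma_1$, then $\nu(\eta)\le0$.
\end{lemma}
\begin{proof}
Passing to a residue field cannot decrease $\nu$, so assume $\Bbbk$ is a field. Suppose $\nu(\eta)\ge1$. After replacing $\eta$ by a power, we have $\nu(\eta)\ge c$. Write $P=\Pg$, and call a chain map \emph{good} if multiplying it by $P$ on top gives an equivalence. A map whose cone has terms in $\I$, up to equivalence, is good.

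Let $H$ be the graph joining all pairs among $2,\dots,n$, and let $\eta_0$ be $\eta$ with the letters $\sigma_1^{-1}$ erased. Since $P_H$ kills $\J(\sigma_i)$ for $i\ge2$, we have $P_HT_i^{\pm1}\simeq P_H$ for these $i$. The projection $P_H\to I$ and the inclusions $I\to T_1^{-1}$ therefore give a good map
\[
g:P_H\simeq P_H\KC{\eta_0}\to\KC{\eta_0}\to\KC\eta.
\]
The cone of $\Phi_\eta$ lies in $\K^{\ge c+1}$, while $T_1$ is supported in degrees $\le c$. Hence $\Phi_{\sigma_1}:P\to T_1$ is homotopic to $u\Phi_\eta$ for some $u:\KC\eta\to T_1$. Both maps $\Phi$ are good, so $u$ is good, and so is $f=ug:P_H\to T_1$.

By (F1), the component $f^0:I\to I$ is a scalar. If it were zero, the good composite $P_H\to T_1\to I$ would be zero. Then $P\simeq0$, contradicting Theorems \ref{thm:ideals}(c) and \ref{thm:idem}. So $f^0$ is invertible, and the first differential of $T_1$ factors through $P_H^1\in\J_H$.

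Let $R$ be a spreading rung between uprights $1$ and $2$. By Lemmas \ref{lem:two} and \ref{lem:cancel}, the first differential of $T_1R$ is split injective. So $R$ is a summand of $P_H^1R\in\J_H$. Thus $\J(\sigma_1)\subset\J_H$, contradicting Theorem \ref{thm:ideals}(a).
\end{proof}

\begin{theorem}\label{thm:uni}
Every positive word $\beta$ colored by $(c,\dots,c)$ satisfies
\[
k(\beta)\le\nu(\beta)\le cn(n-1)\big(2k(\beta)+1\big).
\]
Hence an arbitrary sequence of such words converges to the projector if and only if $k\to\infty$.
\end{theorem}
\begin{proof}
The lower bound is Theorem \ref{thm:rate}. For the upper bound, suppose first that a word $\alpha$ omits $\sigma_m$. The full twist is the product of two crossings of cables, of widths $m$ and $n-m$, and the full twists inside the cables. So
\[
\FT^{-1}\alpha=\rho_1\rho_2(\alpha'\times\alpha''),
\]
where $\rho_1,\rho_2$ are negative words exchanging the cables, and $\alpha',\alpha''$ are braids on $m$ and $n-m$ strands. Sliding $\alpha'$ up through $\rho_2$ gives $\rho_1(1_{n-m}\times\alpha')\rho_2(1_m\times\alpha'')$. This word has no positive $\sigma_1$. Also, each $\FT^{-1}\sigma_i$ equals a negative word.

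Cut $\beta$ each time the current piece has used every generator. This writes $\beta$ as a product of at most $2k(\beta)+1$ factors, each of which is a single letter or omits a generator. Since $\FT$ is central, $\FT^{-2k(\beta)-1}\beta$ can be written with no positive $\sigma_1$. By Lemmas \ref{lem:sigma} and \ref{lem:nu},
\[
0\ge\nu(\beta)+(2k(\beta)+1)\,\nu(\FT^{-1}),
\]
and $\nu(\FT^{-1})\ge-cn(n-1)$ by Theorem \ref{thm:rate}.
\end{proof}

\subsection{Bi-infinite braids}

A bi-infinite word has a recurrence graph at each end. The result of \cite[Section 5.3]{Wil} assumes that both ends are color-complete. One color-connected end is enough.

\begin{corollary}
Let $\B$ be a positive colored bi-infinite word. Let $\beta_\ell$ be an increasing sequence of finite subwords that exhausts $\B$, all colored from $\gamma$ to $\gamma'$. If at least one end has a color-connected recurrence graph, then the $\beta_\ell$ converge to the projector. For uni-colored words the converse also holds.
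\end{corollary}
\begin{proof}
We have $k(\beta_\ell)\to\infty$ exactly when one of the ends is color-connected. Apply Theorems \ref{thm:rate} and \ref{thm:uni}.
\end{proof}

\begin{remark}
With several colors, both this converse and the upper bound of Theorem \ref{thm:uni} fail. Take $N\ge4$ and $\gamma=(1,2,3)$. The words $\sigma_1^{2m}(\sigma_2\sigma_1^2\sigma_2)^m$ exhaust a bi-infinite word with neither end color-connected, and they have $k=1$. Yet they represent $\FT^m$. We do not know a combinatorial criterion for convergence to the projector that covers all multi-colored bi-infinite words.
\end{remark}

\begin{thebibliography}{Wang}

\bibitem[AW]{AW} M. Abel and M. Willis, Colored Khovanov-Rozansky homology for infinite braids, \emph{Algebr. Geom. Topol.} 19 (2019), 2401--2438.

\bibitem[BG]{BG} J. A. Baldwin and J. E. Grigsby, Categorified invariants and the braid group, \emph{Proc. Amer. Math. Soc.} 143 (2015).

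\bibitem[Cau]{Cau} S. Cautis, Clasp technology to knot homology via the affine Grassmannian, \emph{Math. Ann.} 363 (2015).

\bibitem[CKM]{CKM} S. Cautis, J. Kamnitzer and S. Morrison, Webs and quantum skew Howe duality, \emph{Math. Ann.} 360 (2014).

\bibitem[CR]{CR} J. Chuang and R. Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, \emph{Ann. of Math.} 167 (2008).

\bibitem[CK]{CK} B. Cooper and V. Krushkal, Categorification of the Jones-Wenzl projectors, \emph{Quantum Topol.} 3 (2012).

\bibitem[ETW]{ETW} M. Ehrig, D. Tubbenhauer and P. Wedrich, Functoriality of colored link homologies, \emph{Proc. Lond. Math. Soc.} 117 (2018).

\bibitem[GRU]{GRU} M. C. Golumbic, D. Rotem and J. Urrutia, Comparability graphs and intersection graphs, \emph{Discrete Math.} 43 (1983), 37--46.

\bibitem[Hog]{Hog} M. Hogancamp, Constructing categorical idempotents, arXiv:2002.08905.

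\bibitem[IW]{IW} G. Islambouli and M. Willis, The Khovanov homology of infinite braids, \emph{Quantum Topol.} 9 (2018), 563--590.

\bibitem[MN]{MN} A. V. Malyutin and N. Yu. Netsvetaev, Dehornoy's ordering on the braid group and braid moves, \emph{St. Petersburg Math. J.} 15 (2004).

\bibitem[QR]{QR} H. Queffelec and D. E. V. Rose, The $\mathfrak{sl}_n$ foam 2-category: a combinatorial formulation of Khovanov-Rozansky homology via categorical skew Howe duality, \emph{Adv. Math.} 302 (2016).

\bibitem[RoW]{RoW} L.-H. Robert and E. Wagner, A closed formula for the evaluation of foams, \emph{Quantum Topol.} 11 (2020), 411--487.

\bibitem[Rose]{Rose} D. E. V. Rose, A categorification of quantum $\mathfrak{sl}_3$ projectors and the $\mathfrak{sl}_3$ Reshetikhin-Turaev invariant of tangles, \emph{Quantum Topol.} 5 (2014).

\bibitem[RW]{RW} D. E. V. Rose and P. Wedrich, Deformations of colored $\mathfrak{sl}_N$ link homologies via foams, \emph{Geom. Topol.} 20 (2016), 3431--3517.

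\bibitem[Roz]{Roz} L. Rozansky, An infinite torus braid yields a categorified Jones-Wenzl projector, \emph{Fund. Math.} 225 (2014).

\bibitem[Wang]{Wang} J. Wang, The minimal Rickard complexes of braids on two strands, arXiv:2510.13764.

\bibitem[Wil]{Wil} M. Willis, Khovanov-Rozansky homology for infinite multi-colored braids, arXiv:1904.09055.

\end{thebibliography}

\end{document}
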